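\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theoa}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\h}{\hbar}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Bohr-Sommerfeld conditions by pointwise estimates]{An elementary proof of
the Bohr-Sommerfeld conditions for non-selfadjoint perturbations in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rouby's theorem: near a regular energy, the eigenvalues
of a small analytic non-selfadjoint perturbation of a selfadjoint
$\h$-pseudo-differential operator on the line obey a Bohr-Sommerfeld rule to all
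orders. The proof rests on one pointwise Taylor estimate in the Bargmann space
and on complex analysis in one variable. It needs no Fourier integral operator
and no normal form. It also shows that the eigenvalues are simple, and real in
the $\mathcal{PT}$-symmetric case.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the eigenvalues, as $\h\to0$, of a
pseudo-differential operator on $L^2(\R)$ with analytic symbol $f+i\epsilon q$.
Here $f$ and $q$ are real, and $\epsilon$ is small but independent of $\h$. The
Bohr-Sommerfeld rule predicts that, near a regular value of $f$, the eigenvalues
are the solutions $E$ of
$$\frac1{2\pi}\int_{\gamma_E}\xi\,dx+\h I_1(E)+\h^2I_2(E)+\dots\in\h\Z,$$
where $\gamma_E$ is a loop in the complex curve of energy $E$. For
$\epsilon\ne0$ the resolvent can be very large far from the spectrum, so the
construction of approximate eigenfunctions does not justify the rule.

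The selfadjoint case goes back to Bernard Helffer and Didier Robert \cite{HR};
San V\~u Ng\d{o}c gives a recent account in \cite{VN}. The non-selfadjoint rule
was proved by Oph\'elie Rouby \cite{R}, with methods developed in dimension two
by Anders Melin, Michael Hitrik and Johannes Sj\"ostrand \cite{MS,HS}. Her proof
constructs complex action-angle coordinates, quantizes them by a Fourier integral
operator with complex phase, reduces the operator to a normal form on the circle,
and compares two Grushin problems. Alix Deleporte and Yohann Le Floch \cite{DL}
treat Berezin-Toeplitz operators, with exponentially small errors and several
components, also by complex Fourier integral operators and normal forms. They
mention work in progress of Antide Duraffour on exponentially small errors in the
pseudo-differential case, which we have not seen. For elliptic critical energies,
see \cite{HZ,Re}.

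We prove Rouby's theorem without conjugating the operator to a model. Let $u$ be
the Bargmann transform of an eigenfunction. For an explicit weight $\Phi$, we
evaluate the eigenvalue equation at a point where $|u|e^{-\Phi/\h}$ is largest.
This forces the point to lie next to the unperturbed real energy curve. Along
that curve, Cauchy's inequalities reduce the equation to a first order
differential equation. The argument principle then gives the quantization
condition, the quantum number being the number of zeros of $u$ inside the curve.
The same differential equation, with a right-hand side, shows that the spectral
projections have rank one. The pseudo-differential calculus is used only to
obtain the Fredholm alternative.

Several ingredients are borrowed. Quantization by a Riccati equation and the
argument principle is the method of Wentzel and Dunham \cite{Du}. Andr\'e Voros
\cite{V} observed that the WKB method meets no turning point on the energy curve
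in the Bargmann representation. Duraffour \cite{D} gave a rigorous and
exponentially accurate treatment of selfadjoint operators along these lines, and
like him we make a WKB function entire by a $\bar\partial$ correction. The
deformation of the weight is due to Sj\"ostrand \cite{S}, and
Proposition~\ref{taylor} is a pointwise counterpart of the Taylor expansions on
weighted $L^2$ spaces explained in \cite{HS2}. Testing an equation at a maximum
point is the basic device of viscosity solutions \cite{CL}. Contour integrals of
the resolvent already replace Grushin problems in \cite{DL}. What we add is the
use of a weighted supremum norm, with a weight that concentrates every eigenfunction
on one fixed curve, and the resulting direct estimates.

\medskip
\noindent\textit{Structure of the paper:}
\begin{itemize}
\item Section 1 contains the hypotheses and the theorem;
\item Section 2 contains the proof;
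\item Section 3 deals with $\mathcal{PT}$-symmetric operators;
\item Section 4 computes the second term of the rule and treats an example.
\end{itemize}

\section{Result}

\subsection{Assumptions}
Write $X=(x,\xi)$ and $\langle X\rangle=(1+|X|^2)^{1/2}$. Let $m\ge1$ be an order
function on $\R^2$, so that $m(X)\le C\langle X-Y\rangle^{N_0}m(Y)$. For
$0<\h\le1$ and small $\epsilon\ge0$, consider the Weyl quantization
$$P^\epsilon_\h u(x)=\frac1{2\pi\h}\iint e^{i(x-y)\xi/\h}\,
p^\epsilon_\h\Big(\frac{x+y}2,\xi\Big)u(y)\,dy\,d\xi .$$
We fix $E_0\in\R$ and make the following assumptions, in which all bounds are
uniform in $\epsilon$.
\begin{enumerate}
\item[(A)] On a fixed tube $\{X\in\C^2;\ |\Im X|<1/C\}$, the symbol
$p^\epsilon_\h$ is holomorphic and is $\bO(m(\Re X))$.
\item[(B)] In this class of functions,
$p^\epsilon_\h\sim\sum_{j\ge0}\h^jp^\epsilon_j$, with coefficients that are smooth
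in $(\epsilon,X)$.
\item[(C)] For real $X$ with $|X|\ge C$, we have $|p_0^\epsilon(X)-E_0|\ge m(X)/C$.
\item[(D)] We have $p^\epsilon_\h=f^\epsilon_\h+i\epsilon q^\epsilon_\h$ with
$f^\epsilon_\h,q^\epsilon_\h$ real on $\R^2$. In particular $p_0^0$ is real there.
\item[(E)] The set $\Lambda_{E_0}=\{X\in\R^2;\ p_0^0(X)=E_0\}$ is a compact
connected curve on which $dp_0^0\ne0$.
\end{enumerate}

\begin{remark}
These are the hypotheses used in \cite{R}. There, (C) is written as
$|p_0^\epsilon|\ge m/C$, and the proof further assumes that the energies
considered satisfy $|E|\le m/(2C)$ outside a compact set \cite[\S2.2.3]{R}.
Together these imply (C). The further assumption is automatic if $m\to\infty$ or
if $E_0$ is small, but it cannot just be omitted. For $m=1$, $E_0=1$ and the
symbol $1+(x^2+\xi^2-1)e^{-x^2-\xi^2}$, the operator minus $E_0$ is compact. Then
$E_0$ is in the spectrum for every $\h$, which contradicts the rule.
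\end{remark}

Let $\Omega_r=\{E\in\C;\ |E-E_0|<r\}$. We recall three facts from
\cite[Chapters 4 and 8]{Z}. A symbol whose derivatives of all orders are $\bO(m)$
gives a bounded operator from the Sobolev space $\Dom=H_\h(m)\subset L^2(\R)$ to
$L^2(\R)$. This operator is invertible for small $\h$ if the modulus of the symbol
is at least $m/C$ everywhere. A symbol in $C_c^\infty$ gives a compact operator on
$L^2(\R)$.

If $\chi_0\in C_c^\infty(\R^2;\R)$ equals $1$ on a large disc, then
$|p_\h^\epsilon-E+i\chi_0|\ge m/C$ for $E\in\Omega_r$ and $r,\epsilon,\h$ small.
Hence $P^\epsilon_\h$ is closed on $\Dom$, and $P^\epsilon_\h-E$ is Fredholm of
index $0$. So \emph{the spectrum in $\Omega_r$ consists of eigenvalues}.

We shall see in Section~\ref{geometry} that, near $\Lambda_{E_0}$, the complex
curve $\{p_0^\epsilon=E\}$ is an annulus. If $\gamma_E$ generates its fundamental
group, the action
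$$I_0^\epsilon(E)=\frac1{2\pi}\int_{\gamma_E}\xi\,dx$$
is an invertible holomorphic function of $E$ near $E_0$. Reversing the
orientation of $\gamma_E$ only replaces $k$ by $-k$ below.

\subsection{Main result}

\begin{theoa}\label{main}
Assume \textup{(A)} to \textup{(E)}. There are $r,\epsilon_0,\h_0>0$, an open
disc $W$ centred at $I_0^0(E_0)$, and holomorphic functions on $W$,
$$g_\h^\epsilon\sim\sum_{j\ge0}\h^jg_j^\epsilon,\qquad
g_0^\epsilon=(I_0^\epsilon)^{-1},$$
depending smoothly on $\epsilon$, with the following properties. Let
$0\le\epsilon<\epsilon_0$ and $0<\h<\h_0$, and put $E_k=g_\h^\epsilon(\h k)$ for
$k\in\Z$ with $\h k\in W$.
\begin{enumerate}
\item[1.] Every point of $\sigma(P^\epsilon_\h)\cap\Omega_r$ is an algebraically
simple eigenvalue, equal to $E_k+\bO(\h^\infty)$ for some $k$.
\item[2.] If $E_k\in\Omega_r$, then exactly one point of $\sigma(P^\epsilon_\h)$
lies within $\h^2$ of $E_k$, and this point is $E_k+\bO(\h^\infty)$.
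\end{enumerate}
The remainders are uniform in $k$ and $\epsilon$.
\end{theoa}

For large $C$, the disc $\Omega_r$ contains the rectangle
$R_{C,\epsilon_0}=\{|\Re E-E_0|<1/C,\ |\Im E|<\epsilon_0/C\}$. We therefore
obtain \cite[Theorem 1]{R}:
$$\sigma(P^\epsilon_\h)\cap R_{C,\epsilon_0}
=\{g^\epsilon_\h(\h k);\ k\in\Z\}\cap R_{C,\epsilon_0}+\bO(\h^\infty).$$
As usual in such a formula, the remainder may move a point across the boundary.

\section{Proof}

The proof has four steps.
\begin{enumerate}
\item[1.] In the Bargmann space, we approximate the operator at each point by a
differential operator.
\item[2.] We construct the weight and the function $g^\epsilon_\h$.
\item[3.] We reduce the spectral equation to a first order equation on
$\Lambda_{E_0}$.
\item[4.] We integrate this equation and read off the spectrum.
\end{enumerate}

\noindent\texttt{Notation:} We write $P=P^\epsilon_\h$ and $p=p_0^\epsilon$, and
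we usually omit $\epsilon$. Constants $c,C>0$ do not depend on $\h$, $\epsilon$,
the energy or the functions being estimated, and $\h$ is always small enough.
Lebesgue measure on $\C$ is $L(dz)$, and $\partial=\partial_z$.

\subsection{A Taylor formula in the Bargmann space}
The Bargmann transform
$$u\longmapsto(\pi\h)^{-1/4}\int_\R e^{-(z^2-2\sqrt2\,zx+x^2)/2\h}u(x)\,dx$$
is unitary from $L^2(\R)$ onto the space $\F$ of entire functions that are square
integrable for $(\pi\h)^{-1}e^{-|z|^2/\h}L(dz)$; see \cite[Chapter 1]{F}. We use
it to regard $P$ as an operator on $\F$. Polynomials are dense in $\F$. The
functions $e_\zeta(z)=e^{z\zeta/\h}$ are the images of Gaussians. They satisfy
$u(z)=\langle u,e_{\bar z}\rangle$ for $u\in\F$, so their span is dense.

On $\C^2$ we use the coordinates
$$z=(x-i\xi)/\sqrt2,\qquad\zeta=(x+i\xi)/\sqrt2 .$$
Then $|\zeta-\bar z|=\sqrt2\,|\Im X|$. We identify $\R^2=\{\zeta=\bar z\}$ with
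the $z$-plane, and write $m(z)$ accordingly. Let $T_s=\{|\zeta-\bar z|\le s\}$,
and fix $\delta>0$ such that $T_{4\delta}$ lies in the tube of (A). The Wick
symbol of $P$ is the entire function $b$ defined by
$$Pe_\zeta(z)=b(z,\zeta)\,e_\zeta(z).$$

\begin{prop}\label{wick}
On $\C^2$ we have, with $t_+=\max(t,0)$,
$$|b(z,\zeta)|\le Cm(z)\langle\zeta-\bar z\rangle^{N_0}
e^{(|\zeta-\bar z|-3\delta)_+^2/2\h}.$$
On $T_{3\delta}$ we have $b\sim\sum\h^jb_j$ with remainders $\bO(\h^Nm(z))$. The
$b_j$ are holomorphic and smooth in $\epsilon$, with $b_0=p$ and
$b_1=p_1+\frac12\partial_z\partial_\zeta p$.
\end{prop}

\begin{proof}
For real $X$, the number $b(X)$ is the expectation of $P$ in the normalized
Gaussian centred at $X$, whose Wigner function is $(\pi\h)^{-1}e^{-(X-Y)^2/\h}$.
Thus
$$b(X)=\frac1{\pi\h}\int_{\R^2}p^\epsilon_\h(Y)\,e^{-(X-Y)^2/\h}\,dY,$$
and this holds on $\C^2$ because both sides are entire. Move the contour to
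$\R^2+iY_0$, where $Y_0$ is the point of the disc $\sqrt2\,|Y_0|\le3\delta$
closest to $\Im X$. This gives the bound. On $T_{3\delta}$ it gives
$b(X)=\pi^{-1}\int_{\R^2}p_\h^\epsilon(X+\sqrt\h\,Y)e^{-Y^2}dY$, and the expansion
follows from (B) and Taylor's formula.
\end{proof}

By a \emph{weight} we mean a function $\Phi(z)=|z|^2/2+\psi(z)$, where
$$\psi\in C_c^\infty(\C;\R),\qquad|\nabla\psi|\le\delta/4,\qquad
\|\nabla^2\psi\|\le1/2 .$$

\noindent\texttt{Notation:} Given a weight, we put
$$\eta=2\partial\Phi=\bar z+2\partial\psi,\qquad
[u](z)=|u(z)|e^{-\Phi(z)/\h},\qquad\|u\|=\sup_\C\,[u].$$

Since $|u(z)|e^{-|z|^2/2\h}\le\|u\|_\F$, the norm $\|\cdot\|$ is continuous on
$\F$ for each $\h$. By density of the polynomials, $[u]$ tends to $0$ at infinity
when $u\in\F$, so the supremum is attained. The bounds on $\psi$ give
\begin{equation}\label{convex}
\Phi(z+y)-\Phi(z)-\Re(y\eta(z))\le\frac{|y|^2}2+\kappa(y),\qquad
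\kappa(y):=\min\Big(\frac{|y|^2}4,\frac{\delta|y|}2\Big).
\end{equation}
If $u$ is holomorphic near the closed disc of centre $z$ and radius $\sqrt\h$,
Cauchy's inequality for $y\mapsto e^{-y\eta(z)/\h}u(z+y)$ therefore yields
\begin{equation}\label{cauchy}
[\h u'-\eta u](z)\le C\sqrt\h\sup_{|y|\le\sqrt\h}[u](z+y).
\end{equation}

\begin{prop}\label{taylor}
For every weight, $N\ge1$, $u\in\Dom$ and $(z,\zeta)\in T_\delta$,
$$\Big|Pu(z)-\sum_{n<N}\frac{\partial_\zeta^nb(z,\zeta)}{n!}
(\h\partial-\zeta)^nu(z)\Big|
\le C_N\,m(z)\big(\sqrt\h+|\zeta-\eta(z)|\big)^N\|u\|\,e^{\Phi(z)/\h},$$
where $C_N$ does not depend on the weight.
\end{prop}

\begin{proof}
Fix $(z,\zeta)$ and write $\eta=\eta(z)$. Let $M$ be the Taylor polynomial of
order $N-1$ of $b(z,\cdot)$ at $\zeta$, and let $R=b(z,\cdot)-M$. Since
$(|y|-2\delta)_+^2/2\le|y|^2/2-2\kappa(y)$, Proposition~\ref{wick} gives
\begin{equation}\label{rest}
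|R(\eta+\bar y)|\le C_N\,m(z)\,(|y|+|\zeta-\eta|)^N\langle y\rangle^{N_0}
e^{(|y|^2/2-2\kappa(y))/\h}.
\end{equation}
Indeed, if $|\eta+\bar y-\zeta|\le\delta$ we use Cauchy's inequalities on the disc
of centre $\zeta$ and radius $2\delta$, where $b(z,\cdot)=\bO(m(z))$. Otherwise we
bound $b$ and $M$ separately. We claim that
\begin{equation}\label{exact}
Pu(z)-M(\h\partial)u(z)=\frac1{\pi\h}\int_\C
R(\eta+\bar y)\,e^{-|y|^2/\h}\,e^{-y\eta/\h}u(z+y)\,L(dy).
\end{equation}
By \eqref{convex} and \eqref{rest}, the integrand is bounded by
$$C_N\,m(z)\|u\|e^{\Phi(z)/\h}\,(|y|+|\zeta-\eta|)^N\langle y\rangle^{N_0}
e^{-\kappa(y)/\h}.$$
As $\h^{-1}\int|y|^je^{-\kappa(y)/\h}L(dy)=\bO(\h^{j/2})$, the right-hand side of
\eqref{exact} satisfies the required estimate.

In particular it is a continuous linear form in $u\in\F$. So is the left-hand
side, because $Pu(z)=\langle u,P^*e_{\bar z}\rangle$. It is thus enough to check
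\eqref{exact} for $u=e_\beta$. Both sides then equal $R(\beta)e^{z\beta/\h}$: the
left by the definition of $b$, and the right by the reproducing formula for
$R(\eta+\cdot)$, which belongs to $\F$ by \eqref{rest}.
\end{proof}

\subsection{Construction of the weight and of the function $g^\epsilon_\h$}
\label{geometry}

\subsubsection{The action}
Let $\gamma$ be the Jordan curve $\Lambda_{E_0}$ in the $z$-plane, oriented
counterclockwise. Fix $z_*\in\gamma$ and put $d(z)=\min(1,\dist(z,\gamma))$. The
number $\partial_\zeta p_0^0(z,\bar z)$ is half the gradient of the real function
$z\mapsto p_0^0(z,\bar z)$. On $\gamma$ it is therefore a non-zero normal vector.

We apply the implicit function theorem, decreasing $\delta$ if necessary. For $z$
in an annulus $A=\{d<s_0\}$ and $(E,\epsilon)$ near $(E_0,0)$, the equation
$p(z,\zeta)=E$ has a unique solution $\zeta=\lambda_0(z)$ with
$|\zeta-\bar z|\le\delta$. It is holomorphic in $(z,E)$ and smooth in $\epsilon$.
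The function $a(z):=\partial_\zeta p(z,\lambda_0(z))$ satisfies $|a|\ge c$, and
\begin{equation}\label{simple}
|p(z,\zeta)-E|\ge c\,|\zeta-\lambda_0(z)|\qquad
(z\in A,\ |\zeta-\bar z|\le\delta).
\end{equation}
So the complex energy curve near $\Lambda_{E_0}$ is the graph of $\lambda_0$, and
we may take for $\gamma_E$ the part lying over $\gamma$. Since
$\zeta\,dz-i\xi\,dx$ is exact,
$$I_0(E)=\frac1{2\pi i}\oint_\gamma\lambda_0\,dz,\qquad
I_0'(E)=\frac1{2\pi i}\oint_\gamma\frac{dz}a .$$
At $(E,\epsilon)=(E_0,0)$, the form $dz/(ia)$ is real and nowhere zero along
$\gamma$, because $a$ is normal to $\gamma$. Hence $\alpha:=(I_0^0)'(E_0)$ is real
and non-zero.

\subsubsection{The weight}
Let $S$ and $\omega$ be the functions $\lambda_0$ and $1/(2\pi i\alpha a)$ at
$(E,\epsilon)=(E_0,0)$. They are holomorphic on $A$. Along $\gamma$ we have
$S=\bar z$, and $\omega\,dz$ is real and nowhere zero, with integral $1$.

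Write a point near $\gamma$ as $z=z'+ist$, where $z'\in\gamma$, the complex number
$t$ is the unit tangent at $z'$, and $s=\pm d(z)$. Differentiating $S=\bar z$
along $\gamma$ gives $S'(z')t=\bar t$. Therefore
\begin{equation}\label{normal}
t\,(\bar z-S(z))=-2is+\bO(s^2),\qquad t\,\omega(z)=t\,\omega(z')+\bO(s).
\end{equation}
The first leading term is imaginary, and the second is real and non-zero. So on a
thin enough annulus $A'=\{d<s_1\}$, with $s_1<s_0$,
\begin{equation}\label{transverse}
|\bar z-S(z)-\tau\omega(z)|\ge c\,(d(z)+|\tau|)\qquad\text{for all }\tau\in\R .
\end{equation}
We also take $A'$ so thin that the term $\bO(s^2)$ in \eqref{normal} has modulus
at most $|s|$. Fix real cut-offs $\chi\in C_c^\infty(A)$ and
$\chi_1\in C_c^\infty(A')$, with $\chi=1$ on $A'$ and $\chi_1=1$ on
$\{d\le s_1/2\}$. The numbers $r$ and $\epsilon_0$ are chosen after all these
objects.

\begin{prop}\label{weight}
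Let $r,\epsilon_0$ be small, $E\in\Omega_{3r}$, $0\le\epsilon<\epsilon_0$, and
put $\tau=-2\pi\Im I_0(E)$. There is a weight, with $|\psi|\le s_1^2/32$, such that
\begin{align}
\eta-\lambda_0&=\bar z-S-\tau\omega&&\text{on }A',\label{eta}\\
|p(z,\eta(z))-E|&\ge c\,m(z)\,(d(z)+|\tau|)&&\text{on }\C.\label{elliptic}
\end{align}
\end{prop}

\begin{proof}
We have $\Re\oint_\gamma\lambda_0\,dz=\tau$ and
$\Re\oint_\gamma S\,dz=\Re\oint_\gamma\bar z\,dz=0$. Hence the closed form
$\Re\big((\lambda_0-S-\tau\omega)\,dz\big)$ has a primitive $G$ on $A$, with
$G(z_*)=0$. Put $\psi=\chi G$. Its $C^2$ norm is $\bO(r+\epsilon_0)$, so it
satisfies the required bounds. Since $2\partial G=\lambda_0-S-\tau\omega$, we get
\eqref{eta}.

On $A'$, \eqref{elliptic} follows from \eqref{simple}, \eqref{transverse} and
\eqref{eta}. Outside $A'$ we have $|p(z,\bar z)-E_0|\ge c\,m(z)$ for small
$\epsilon$, by (C) and compactness. Replacing $(\bar z,E_0)$ by $(\eta(z),E)$
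changes the left-hand side by $\bO(r+\epsilon_0)$, which gives \eqref{elliptic}
there too.
\end{proof}

\subsubsection{The Riccati equation}
For $\lambda$ holomorphic on $A$, let $D=\h\partial-\lambda(z)$ and
$$B_n(z)=(\h\partial_y)^n\exp\Big(\frac1\h\int_0^y
\big(\lambda(z+y')-\lambda(z)\big)dy'\Big)\Big|_{y=0}.$$
Thus $B_0=1$, $B_1=0$ and $B_2=\h\lambda'$. In general $B_n$ is a polynomial in
$\h,\lambda',\lambda'',\dots$ It is divisible by $\h^{\lceil n/2\rceil}$, because
the integral vanishes to second order at $y=0$. Now $D^ju(z)$ is the value at
$y=0$ of $(\h\partial_y)^j\big(e^{-\frac1\h\int_z^{z+y}\lambda}\,u(z+y)\big)$. So
Leibniz's rule gives
\begin{equation}\label{leibniz}
(\h\partial-\zeta)^nu(z)\big|_{\zeta=\lambda(z)}
=\sum_{j=0}^n\binom njB_{n-j}(z)\,D^ju(z).
\end{equation}
We look for a formal series $\lambda=\lambda_0+\h\lambda_1+\cdots$ such that
\begin{equation}\label{riccati}
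\sum_{n\ge0}\frac1{n!}\,\partial_\zeta^nb(z,\lambda(z))\,B_n(z)=E .
\end{equation}
At order $0$ this is $p(z,\lambda_0)=E$. For $j\ge1$, the coefficient of $\h^j$ is
$a\lambda_j$ plus an expression in $\lambda_0,\dots,\lambda_{j-1}$ and their
derivatives. This determines each $\lambda_j$ as a single-valued function on $A$,
holomorphic in $(z,E)$ and smooth in $\epsilon$.

From now on $\lambda$ denotes a Borel sum of this series, obtained by truncating
it at an order that tends to infinity slowly enough as $\h\to0$. We define
$$I_\h(E)=\frac1{2\pi i}\oint_\gamma\lambda\,dz\ \sim\ I_0(E)+\h I_1(E)+\cdots.$$
Fix $\rho>0$ so that $|I_\h'-\alpha|\le|\alpha|/4$ on $\overline{\Omega}_\rho$ for
small $\epsilon$ and $\h$. Then $I_\h$ is injective there. By Rouch\'e's theorem,
its image contains the disc $W$ of centre $I_0^0(E_0)$ and radius $|\alpha|\rho/2$.
Its inverse on $W$ is
$$g^\epsilon_\h(J)=\frac1{2\pi i}\oint_{\partial\Omega_\rho}
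\frac{E\,I_\h'(E)}{I_\h(E)-J}\,dE .$$
This formula shows that $g^\epsilon_\h$ is holomorphic, smooth in $\epsilon$, and
has an expansion in powers of $\h$ with leading term $I_0^{-1}$. The bound on
$I_\h'$ also gives
\begin{equation}\label{spacing}
|\alpha(E_k-E_l)-\h(k-l)|\le\h|k-l|/3 .
\end{equation}
We decrease $r$ and $\epsilon_0$ so that $3r<\rho$ and $I_\h(\Omega_{3r})$ lies in
a fixed compact subset of $W$.

\subsection{Reduction to a first order equation}
Fix $E\in\Omega_{3r}$, with the corresponding $\tau$, $\Phi$, $a$ and $D$. Let
$u\in\Dom$ and $v=(P-E)u$.

\begin{prop}\label{maximum}
If $u\ne0$ and $\|v\|\le\h\|u\|$, then $\tau=\bO(\h)$ and
$\|u\|\le2\max_\gamma[u]$.
\end{prop}

\begin{proof}
Let $z_0$ be a maximum point of $[u]$. The derivative of $\log|u|-\Phi/\h$
vanishes there, which means that $\h u'(z_0)=\eta(z_0)u(z_0)$. Apply
Proposition~\ref{taylor} at $z_0$, with $N=2$ and $\zeta=\eta(z_0)$. The term
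$n=1$ is zero. Dividing by $u(z_0)$ and using $b=p+\bO(\h m)$, we get
$$|p(z_0,\eta(z_0))-E|\le C\h\,m(z_0).$$
By \eqref{elliptic}, $d(z_0)+|\tau|\le C\h$. Away from the zeros of $u$ we have
$|\nabla[u]|=\h^{-1}[\h u'-\eta u]\le C\h^{-1/2}\|u\|$, by \eqref{cauchy}. Hence
$[u]\ge(1-C\sqrt\h)\|u\|$ at the point of $\gamma$ closest to $z_0$.
\end{proof}

\begin{prop}\label{ode}
Suppose that $\tau=\bO(\h)$. Then, for every $N\ge2$,
$$\max_\gamma\,[Du-v/a]\le C_N\big(\sqrt\h\,\|v\|+\h^{N/2}\|u\|\big).$$
\end{prop}

\begin{proof}
For a fixed integer $K\ge0$, let $V_K=\{d\le K\sqrt\h\}$ and
$\mu_K=\sup_{V_K}[Du]$. Constants may depend on $K$ and $N$. By \eqref{eta} we
have $\lambda-\eta=\bO(\sqrt\h)$ on $V_K$. So \eqref{cauchy} gives, for $w$
holomorphic on $A'$,
\begin{equation}\label{gain}
\sup_{V_K}\,[Dw]\le C\sqrt\h\,\sup_{V_{K+1}}[w].
\end{equation}
Apply Proposition~\ref{taylor} with $\zeta=\lambda(z)$, and use \eqref{leibniz}.
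On $V_K$ we obtain
$$\Big[Pu-\sum_{j<N}c_jD^ju\Big]\le C\h^{N/2}\|u\|,\qquad
c_j=\sum_{j\le n<N}\frac{\partial^n_\zeta b(z,\lambda)\,B_{n-j}}{j!\,(n-j)!}.$$
Here $c_0=E+\bO(\h^{N/2})$ by \eqref{riccati}, $c_1=a+\bO(\h)$, and all the $c_j$
are bounded. For $2\le j<N$, \eqref{gain} gives $[D^ju]\le C\sqrt\h\,\mu_{K+N}$ on
$V_K$. Hence
\begin{equation}\label{step}
\sup_{V_K}\,[Du-v/a]\le C\big(\sqrt\h\,\mu_{K+N}+\h^{N/2}\|u\|\big).
\end{equation}
In particular $\mu_K\le C(\|v\|+\h^{N/2}\|u\|+\sqrt\h\,\mu_{K+N})$. Iterate this
$N$ times, and bound the last term by \eqref{gain} with $w=u$. We get
$\mu_K\le C(\|v\|+\h^{N/2}\|u\|)$ for every fixed $K$. Inserting this bound for
$\mu_N$ in \eqref{step} with $K=0$ proves the proposition.
\end{proof}

The integrating factor for $D$ is the possibly multivalued function
$$U(z)=\exp\frac1\h\Big(\Phi(z_*)+\int_{z_*}^z\lambda\Big).$$
The differential of $\h\log[U]$ is $\Re((\lambda-\eta)\,dz)$. If $\tau=\bO(\h)$,
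then $\lambda-\eta=\bO(\h)$ on $\gamma$, by \eqref{eta}. In that case, along one
turn of $\gamma$ starting at $z_*$,
\begin{equation}\label{factor}
1/C\le[U]\le C,\qquad\h\,(u/U)'=Du/U .
\end{equation}

\subsection{Spectrum}

\begin{prop}\label{necessary}
If $E\in\sigma(P)\cap\Omega_{3r}$, then $E=E_k+\bO(\h^\infty)$, where $k$ is the
number of zeros inside $\gamma$ of a corresponding eigenfunction $u\in\F$.
\end{prop}

\begin{proof}
We know that $E$ is an eigenvalue. Normalize $u$ by $\|u\|=1$.
Proposition~\ref{maximum} gives $\tau=\bO(\h)$ and $\max_\gamma[u]\ge1/2$.
Proposition~\ref{ode} then gives $[Du]=\bO(\h^\infty)$ on $\gamma$. By
\eqref{factor}, $u/U$ is constant along $\gamma$ up to $\bO(\h^\infty)$, so
$[u]\ge1/C$ on all of $\gamma$. Hence
$\h u'/u=\lambda+Du/u=\lambda+\bO(\h^\infty)$ on $\gamma$. The argument principle
yields $\h k=I_\h(E)+\bO(\h^\infty)$, and we apply $g^\epsilon_\h$.
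\end{proof}

Now let $E_k\in\Omega_{2r}$. By Proposition~\ref{necessary} and \eqref{spacing},
the circle $|E-E_k|=\h^2$ does not meet the spectrum. We can therefore define the
spectral projection
$$\Pi=\frac1{2\pi i}\oint_{|E-E_k|=\h^2}(E-P)^{-1}dE .$$

\begin{prop}\label{rank}
The projection $\Pi$ has rank one.
\end{prop}

\begin{proof}
Throughout the proof, $\tau,\Phi,a,D,U$ are those of the energy $E_k$. Since
$I_\h(E_k)=\h k$, we have $\tau=\bO(\h)$, and $U$ is single-valued on $A$. Put
$$\ell(u)=\Big(\oint_\gamma\frac{dz}a\Big)^{-1}\oint_\gamma\frac uU\,\frac{dz}a .$$
This is the integral of $u/U$ against a complex measure of mass $1$ and bounded
total variation.

\emph{Two estimates.} For $u\in\Dom$ and $v=(P-E_k)u$, we claim that
\begin{equation}\label{two}
|\ell(v)|\le C\big(\sqrt\h\,\|v\|+\h^3\|u\|\big),\qquad
\|u\|\le C\big(|\ell(u)|+\h^{-1}\|v\|\big).
\end{equation}
By Proposition~\ref{ode} and \eqref{factor}, on $\gamma$ we have
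$$\h\,(u/U)'=\frac v{aU}+\bO\big(\sqrt\h\,\|v\|+\h^3\|u\|\big).$$
Integrating around $\gamma$ gives the first estimate. Integrating along arcs gives
$|u/U-\ell(u)|\le C(\h^{-1}\|v\|+\h^2\|u\|)$ on $\gamma$. If $\|v\|\le\h\|u\|$,
the second estimate follows from this and Proposition~\ref{maximum}. Otherwise it
is trivial.

\emph{The rank is at most one.} Let $w\in\F$ and $|E-E_k|=\h^2$. Take
$u=(E-E_k)(E-P)^{-1}w$, so that $v=(E-E_k)(u-w)$. Then \eqref{two} gives
$$|\ell(u)-\ell(w)|\le C\sqrt\h\,(\|u\|+\|w\|),\qquad
\|u\|\le C|\ell(u)|+C\h\,(\|u\|+\|w\|).$$
It follows that $\|u\|\le C|\ell(w)|+C\sqrt\h\,\|w\|\le C'\|w\|$. Since $\Pi w$ is
the mean of $u$ over the circle, we obtain
\begin{equation}\label{proj}
\|\Pi w\|\le C|\ell(w)|+C\sqrt\h\,\|w\|,\qquad
|\ell(\Pi w)-\ell(w)|\le C\sqrt\h\,\|w\| .
\end{equation}
If $\Pi w=w$ and $\ell(w)=0$, the first inequality forces $w=0$. So the linear
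form $\ell$ is injective on the range of $\Pi$.

\emph{The rank is not zero.} By the second inequality in \eqref{proj}, it is
enough to find $w\in\F$ with $\|w\|=\bO(1)$ and $\ell(w)=1+o(1)$. We take
$$w(z)=\frac1{\pi\h}\int_\C e^{(z-y)\bar y/\h}\chi_1(y)U(y)\,L(dy).$$
This is a superposition of the $e_{\bar y}$ over a compact set, so $w\in\F$. The
Cauchy-Pompeiu formula for $y\mapsto e^{(z-y)\bar y/\h}\chi_1(y)U(y)$, at the
point $z$, reads
$$w(z)-\chi_1(z)U(z)=\frac1\pi\int_\C e^{(z-y)\bar y/\h}\,U(y)\,
\frac{\bar\partial\chi_1(y)}{y-z}\,L(dy).$$
By \eqref{normal} and \eqref{eta}, along the normals to $\gamma$ in $A'$,
$$\partial_s\big(\h\log[U]\big)=\Re\big(it(\lambda-\eta)\big)
=-2s+\bO(s^2)+\bO(\h),$$
where the term $\bO(s^2)$ has modulus at most $|s|$. Thus $[U]\le Ce^{-d^2/2\h}$
on $A'$. Moreover $d\ge s_1/2$ on the support of $\bar\partial\chi_1$, and
$$\Re\big((z-y)\bar y\big)\le(|z|^2-|y|^2)/2\le\Phi(z)-\Phi(y)+s_1^2/16 .$$
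Therefore $\|w-\chi_1U\|\le Ce^{-s_1^2/16\h}$. As $\|\chi_1U\|\le C$ and
$\ell(\chi_1U)=1$, the function $w$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $g^\epsilon_\h$ was constructed in Section~\ref{geometry}. Let
$E_k\in\Omega_{2r}$. By Proposition~\ref{rank}, the spectrum within $\h^2$ of
$E_k$ is a single algebraically simple eigenvalue. By Proposition~\ref{necessary}
and \eqref{spacing}, this eigenvalue is $E_k+\bO(\h^\infty)$. By
Proposition~\ref{necessary} again, every point of $\sigma(P)\cap\Omega_r$ is one
of these eigenvalues.
\end{proof}

\section{Application to $\mathcal{PT}$-symmetric operators}

An operator on $L^2(\R)$ is $\mathcal{PT}$-symmetric if it commutes with the
antilinear involution $u(x)\mapsto\overline{u(-x)}$. The next result, and the
argument for it, are from \cite[Section 3]{R}.

\begin{theoa}
In the setting of Theorem \ref{main}, suppose that $P^\epsilon_\h$ is
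$\mathcal{PT}$-symmetric. Then $\sigma(P^\epsilon_\h)\cap\Omega_r\subset\R$ for
$0\le\epsilon<\epsilon_0$ and small $\h$.
\end{theoa}

\begin{proof}
If $E\in\Omega_r$ is an eigenvalue, so is $\bar E$. Write $E=E_k+\bO(\h^\infty)$
and $\bar E=E_l+\bO(\h^\infty)$. Then $\Re(E_k-E_l)=\bO(\h^\infty)$. Since
$\alpha$ is real, \eqref{spacing} forces $k=l$. Proposition~\ref{rank} then gives
$E=\bar E$.
\end{proof}

\section{An illustration}

The Maslov correction is contained in the Riccati equation. The coefficient of
$\h$ in \eqref{riccati} is
$$a\lambda_1+p_1+\tfrac12\partial_z\partial_\zeta p
+\tfrac12\lambda_0'\,\partial_\zeta^2p=a\lambda_1+p_1+\tfrac12a'=0,$$
the symbols being evaluated at $(z,\lambda_0(z))$. Along $\gamma$ the function $a$
is close to a normal vector field, so its winding number is $1$. Hence
$$I_1(E)=-\frac12-\frac1{2\pi i}\oint_\gamma p_1(z,\lambda_0(z))\,\frac{dz}a .$$

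For example, take $E_0>0$ and
$p^\epsilon_\h=x^2+\xi^2+i\epsilon x^2=2z\zeta+\frac{i\epsilon}2(z+\zeta)^2$,
one of the symbols studied numerically in \cite{R}. Then
$$a=(2+i\epsilon)z+i\epsilon\lambda_0,\qquad a^2=4(1+i\epsilon)z^2+2i\epsilon E .$$
The residue of $\lambda_0$ at infinity gives $I_0(E)=E/(2\sqrt{1+i\epsilon})$.
Since $I_1=-1/2$, we find
$$E_k=\sqrt{1+i\epsilon}\,(2k+1)\h+\bO(\h^2),$$
in agreement with the known spectrum of the complex harmonic oscillator.

\end{document}
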